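\documentclass[envcountsame,runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\spnewtheorem{clm}[theorem]{Claim}{\bfseries}{\itshape}

\newcommand{\Tseitin}{\mathit{Tseitin}}
\newcommand{\Ladder}{\mathit{Ladder}}
\newcommand{\CNDRD}{C_{\mathit{ND,RD}}}

\begin{document}
\title{A Short Proof of the Power of Restarts\\ in Drunk CDCL Solvers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Power of Restarts in Drunk CDCL Solvers}
\institute{}
\maketitle

\begin{abstract}
Li, Fleming, Vinyals, Pitassi and Ganesh proved that restarts give an
exponential speed-up to backtracking CDCL solvers that choose variables freely
and values at random. Their lower bound, for the satisfiable Ladder formulas,
rests on a long analysis of what unit propagation can do early in a run.

\vspace{0.10cm}
We give a short proof of the same theorem, for the same formulas and solvers,
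that avoids this analysis. First, we show that a conflict or a solution reached
with fewer than $\log n$ decisions on the trail costs exponential time, whatever
values the solver draws. Second, we observe that a fast run therefore never
undoes its first $\log n-1$ decisions, and must have guessed them all correctly.
The proof is self-contained apart from Chernoff's bound. In particular, it needs
neither Ramanujan graphs nor the size--width relation for resolution.
\end{abstract}

\section{Introduction}

Conflict-Driven Clause Learning (CDCL) SAT solvers regularly discard their
partial assignment and start again, keeping the clauses they have learned. These
restarts matter in practice, and they are used in the proofs that idealized CDCL
solvers simulate resolution~\cite{PD11,AFT11}. It has been much harder to prove
that a solver actually needs them.

Li, Fleming, Vinyals, Pitassi and Ganesh~\cite{LFVPG20} obtained such a result
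for \emph{drunk} solvers, which may branch on any variable but toss a coin for
its value. Their main theorem concerns a family of satisfiable formulas
$\Ladder_n$. With restarts, a drunk backtracking solver decides them in time
$O(n^2)$, except with exponentially small probability. Without restarts it needs
exponential time, except with probability $O(1/n)$.

Most of the work in~\cite{LFVPG20} goes into the lower bound. The argument
follows the solver until its trail has no satisfying extension, and then
restricts the formula by that trail. Since the trail includes propagated
literals, one must show that propagation has caused no conflict and has touched
few blocks of variables. This takes a nested induction with several case
analyses, and fills most of the appendix of that paper.

\subsection{Contributions}

We reprove the theorem in full. The proof differs from the original in three
ways.
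\begin{enumerate}
\item First, we restrict the formula by the \emph{decisions} alone. Propagated
literals are resolved away, so we never need to know how far propagation
spreads. What we need about the decisions follows in one paragraph from the fact
that a decision cannot falsify a clause. (See Lemma~\ref{lem:decisions}.)

\item Second, we regard finding a solution as a conflict with one extra clause.
A single deterministic lemma then rules out both early conflicts and early
success, and the probabilistic part reduces to guessing one of two assignments.
(See Lemma~\ref{lem:shallow}.)

\item Finally, we prove the required hardness of Tseitin formulas directly, where
\cite{LFVPG20} quotes results on Ramanujan graphs and resolution width. This step
uses classical ideas, and is short because the degree is logarithmic. (See the
appendix.)
\end{enumerate}

\section{Definitions and Preliminaries}

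Throughout, $n$ is a sufficiently large power of two, $k=\log_2 n$, and
$[k]=\{1,\dots,k\}$. We identify a partial assignment with the set of unit
clauses that it makes true. We count the constant $1$ as a clause and identify
every tautological clause with it.

\medskip\noindent{\bf Refutations.}
A \emph{refutation} of a CNF formula $F$ is a sequence of clauses, ending in the
empty clause, each of which belongs to $F$ or is a logical consequence of at most
two earlier ones. Resolution refutations are a special case. A
\emph{substitution} $\theta$ replaces each variable by a constant or a variable,
and $F[\theta]$ denotes the result. Substitutions preserve logical consequence.
So applying $\theta$ to every line of a refutation of $F$ gives a refutation of
$F[\theta]$ of the same length.

\medskip\noindent{\bf Chernoff's bound~\cite{MU05}.}
If $X$ is a sum of independent $0/1$ variables with mean $\mu\le M$, then
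$\Pr[X\le\mu/2]\le e^{-\mu/8}$ and $\Pr[X\ge 2M]\le e^{-M/3}$.

\section{Notation for the Two Solver Configurations}

We use the model of~\cite{LFVPG20}. The solver keeps the input clauses, its
learned clauses, and a sequence of literals called the \emph{trail}. Each literal
on the trail is either a \emph{decision} or was propagated by a unit clause, its
\emph{reason}. The solver reports a solution when the trail satisfies the input.

\medskip\noindent{\bf Variable and value selection (ND, RD).}
Propagation runs to saturation, so a decision is made only when no clause is unit
or falsified. The solver then picks any unassigned variable and gives it a fresh
uniformly random value. The choice of variable may depend arbitrarily on the
input and on the run so far, but not on future coins.

\medskip\noindent{\bf Backtracking (T).}
A \emph{conflict} occurs when the trail falsifies a clause. The solver learns a
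clause, removes the most recent decision and everything after it, and resumes
propagation. As usual, each learned clause has a resolution derivation of
polynomial length from the clauses already present~\cite{BKS04}. We use nothing
else about the learning scheme.

\medskip\noindent{\bf Restarts (R).}
A restart erases the trail, at a moment of the solver's choosing.

\medskip
We write $\CNDRD^{T,R}$ and $\CNDRD^{T}$ for the solver with and without
restarts. An upper bound exhibits one strategy for the solver's choices, and a
lower bound must hold for all strategies. Time is the number of decisions,
propagations, conflicts and restarts. (The $O(n^2)$ bound of~\cite{LFVPG20} has
to be read in such steps, since the input has more than order $n^2$ clauses.)

\section{Separation on Ladder Formulas with and without Restarts}

We begin by recalling the formulas.

\begin{definition}[Tseitin formulas]
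Given a graph $G=(V,E)$ and $f\colon V\to\{0,1\}$, the formula $\Tseitin(G,f)$
has a variable $x_e$ for each edge. For each vertex $v$ it contains the CNF
expansion of the constraint $\bigoplus_{e\ni v}x_e=f(v)$. We call $f$ \emph{odd}
if $\bigoplus_v f(v)=1$.
\end{definition}
If $f$ is odd, summing the constraints shows that the formula is unsatisfiable.

The Ladder formulas have variables $c_1,\dots,c_k$ and $n-1$ \emph{blocks}
$\ell^i=\{\ell^i_1,\dots,\ell^i_k\}$, for $0\le i\le n-2$. We read the
$c$-variables as a binary number $c\in\{0,\dots,n-1\}$. Let $c_m^{(i)}$ be the
literal on $c_m$ that is true when $c=i$, and let $C^i=\bigwedge_m c_m^{(i)}$.
Thus $\neg C^i$ is a clause saying that $c\ne i$.

\begin{definition}[Ladder formulas~\cite{LFVPG20}]
Let $G$ have $n-1$ edges, let $f$ be odd, and write $\Tseitin(G,f)$ in the
variables $\ell^0_1,\dots,\ell^{n-2}_1$. The clauses of $\Ladder_n(G,f)$ are
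\begin{align}
&\ell^i_j\vee\neg\ell^i_{j'}\vee c_m^{(i)}
  &&\text{for $0\le i\le n-2$ and $j,j',m\in[k]$ with $j\ne j'$,}\tag{L}\\
&\neg C^i\vee D
  &&\text{for $0\le i\le n-2$ and $D\in\Tseitin(G,f)$,}\tag{T}\\
&\neg C^{n-1}\vee x\vee\neg y
  &&\text{for all distinct $\ell$-variables $x,y$.}\tag{E}
\end{align}
\end{definition}
The clauses (L) say that if block $\ell^i$ contains both values then $c=i$. The
clauses (T) exclude every $c\le n-2$, and (E) then makes all $\ell$-variables
equal. So there are exactly two solutions, $\alpha_0$ and $\alpha_1$, where
$\alpha_b$ sets every $c$-variable to $1$ and every $\ell$-variable to $b$. The
formula has size polynomial in $n$ when $G$ has degree $O(\log n)$.

\begin{theorem}[Li et al.~\cite{LFVPG20}]\label{thm:main}
There is a family of graphs $G$ with $n-1$ edges and degree $O(\log n)$ such
that, for every odd $f$,
\begin{enumerate}
\item $\CNDRD^{T,R}$ can decide $\Ladder_n(G,f)$ in time $O(n^2)$, except with
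probability at most $e^{-n}+e^{-n^2/4}$;
\item $\CNDRD^{T}$ needs time $2^{\Omega(n)}$ to decide $\Ladder_n(G,f)$, except
with probability at most $4/n$.
\end{enumerate}
\end{theorem}

The graphs come from the next lemma, which does not involve solvers. We prove it
from scratch in the appendix.

\begin{lemma}\label{lem:tseitin}
There is a simple graph $G$ with $n-1$ edges and all degrees between $2$ and
$O(\log n)$ with the following property. For every odd $f$ and every assignment
$\rho$ to fewer than $k$ edges, every refutation of $\Tseitin(G,f)[\rho]$ has
length $2^{\Omega(n)}$.
\end{lemma}
Fix this graph and an odd $f$, and let $F=\Ladder_n(G,f)$.

\subsection{Upper Bound with Restarts}

The strategy is that of~\cite{LFVPG20}, except that we restart at the first wrong
value, which saves a factor $\log n$ in the number of decisions.

\begin{proof}[of Theorem~\ref{thm:main}, part (1)]
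In each round the solver decides $c_1,c_2,\dots,c_k$ in order, and restarts as
soon as it draws a $0$. Every clause contains at least two $\ell$-variables, so
no propagation or conflict occurs during a round. Once a round draws $k$ ones,
the solver decides any $\ell$-variable, say with value $b$. The trail now agrees
with the solution $\alpha_b$, so propagation causes no conflict. The clauses (E)
complete the trail to $\alpha_b$ in fewer than $nk$ steps.

View the coins as an infinite sequence cut into rounds. The rounds are
independent and each succeeds with probability $1/n$, so the first $n^2$ all fail
with probability at most $e^{-n}$. Every $0$ ends a round. Hence these rounds use
at most $4n^2$ coins, unless the first $4n^2$ coins include fewer than $n^2$
zeros. By Chernoff's bound this has probability at most $e^{-n^2/4}$. \qed
\end{proof}

\subsection{Lower Bound without Restarts}

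We use two lemmas. Both hold at every moment of every run of $\CNDRD^T$ on $F$,
whatever the coins show. Say that an assignment \emph{splits} a block if it gives
different values to two variables of that block.

\begin{lemma}\label{lem:decisions}
Let $\sigma$ be the set of decisions on the trail, and suppose $|\sigma|<k$. Then
there is an $i\le n-2$ such that $\sigma$ is consistent with $c=i$ and splits no
block other than $\ell^i$.
\end{lemma}

\begin{proof}
Some $c$-variable is not assigned by $\sigma$. If $\sigma$ splits no block, set
all such variables to $0$ and let $i$ be the resulting value of $c$.

Otherwise, let $d$ be the first decision on the trail that splits a block
together with an earlier decision, and let $\ell^i$ be that block. From $d$
onwards, (L) contains for each $m$ a clause in which all literals except possibly
$c_m^{(i)}$ are false. A decision never falsifies a clause, since that clause
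would have been unit just before. So the decisions before $d$ are consistent with
$c=i$. At the time of any later decision, propagation has made every $c_m^{(i)}$
true. That decision is therefore not on a $c$-variable. Nor can it split a block
$\ell^h$ with $h\ne i$, since some $c_m^{(h)}$ is false and a clause of (L) would
be falsified. \qed
\end{proof}

\begin{lemma}\label{lem:shallow}
Suppose that after $t$ steps the solver is in a conflict or reports a solution,
and that the trail contains fewer than $k$ decisions. Then $t\ge 2^{\Omega(n)}$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the set of decisions on the trail, and let
\[ F'=F\wedge\neg C^{n-1}\wedge\sigma. \]
Every solution of $F$ has $c=n-1$. So in both cases the trail falsifies a clause
of $F'$ or a learned clause. Derive all learned clauses from $F$. Then walk
backwards along the trail and resolve away the literals of the falsified clause,
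using the reason for a propagated literal and the unit clause in $\sigma$ for a
decision. This gives a refutation of $F'$ of length at most $(t+1)\,n^{O(1)}$.

Take $i$ from Lemma~\ref{lem:decisions}, and define a substitution $\theta$ as
follows.
\begin{itemize}
\item Set $c=i$.
\item In each block where $\sigma$ assigns a variable, keep the values of
$\sigma$ and give the remaining variables one of those values.
\item In every other block $\ell^h$, replace each variable by $\ell^h_1$.
\end{itemize}
Then $\theta$ satisfies $\sigma$. As $i\ne n-1$, it satisfies $\neg C^{n-1}$ and
hence (E). It satisfies the clauses (L) of block $\ell^i$ through their
$c$-literal. It turns the clauses (L) of any other block into $1$, because all
variables of that block have the same image. It also satisfies $\neg C^h\vee D$
for every $h\ne i$.

Only the clauses $\neg C^i\vee D$ remain. They become $\Tseitin(G,f)[\rho]$,
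where $\rho$ fixes one edge for each block in which $\sigma$ assigns a variable,
so fewer than $k$ edges in all. Lemma~\ref{lem:tseitin} now gives
$(t+1)\,n^{O(1)}\ge2^{\Omega(n)}$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}, part (2)]
Consider a run that finishes in fewer steps than the bound of
Lemma~\ref{lem:shallow}. Its trail contains at least $k$ decisions at every
conflict, and also at the end. Backtracking removes only the most recent
decision, so the first $k-1$ decisions of the run are never undone. They are
therefore part of the solution found, which is $\alpha_0$ or $\alpha_1$.

Fix $b$. Whichever variable the solver picks, its value agrees with $\alpha_b$
with probability $1/2$, conditioned on the run so far. So the probability that
the solver makes $k-1$ decisions and that they all agree with one of the two
solutions is at most $2\cdot2^{-(k-1)}=4/n$. \qed
\end{proof}

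The bound $4/n$ is optimal up to its constant, since the first round of the
strategy in part (1) succeeds with probability $1/n$ and uses no restart.

\section{Related Work}

\noindent{\bf Previous Work on Drunk Solvers and Restarts:}
Alekhnovich, Hirsch and Itsykson~\cite{AHI05} proved exponential lower bounds for
drunk DPLL algorithms on satisfiable formulas, by leading them into a hard
unsatisfiable subformula. Gomes et al.~\cite{GSCK00} explained the benefit of
restarts in randomized backtrack search through heavy-tailed running times.
Formulas named $\Ladder_n$ first appear in Li's thesis~\cite{Li19}, in a study of
drunk DPLL solvers. The CDCL separation is from~\cite{LFVPG20}, and we know of no
other proof of it. That paper also gives a separation for VSIDS and several
smaller results, which we do not revisit.

\medskip\noindent{\bf Comparison with the Original Proof:}
We take from~\cite{LFVPG20} the formulas, the restart strategy, and the principle
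that a backtracking solver must refute a branch before leaving it. The
observation that a split block determines $c$ is also theirs, as is the reduction
to Tseitin by fixing some blocks and collapsing the others. Our contribution is
to apply this reduction to the decisions alone, at any moment of the run, and
with the clause $\neg C^{n-1}$ added. This removes their auxiliary formula, the
satisfying assignments built for it, the comparison of runs on two formulas, and
the induction that controls propagation.

\medskip\noindent{\bf Previous Work on Tseitin Formulas:}
The hardness of Tseitin formulas on expanders is due to Urquhart~\cite{Urq87},
and we claim no novelty for the methods in the appendix. Removing wide clauses by
a restriction follows Beame and Pitassi~\cite{BP96}. The argument that a wide
clause must exist is that of Ben-Sasson and Wigderson~\cite{BW01}. That random
sampling preserves large cuts is familiar from work of Karger~\cite{Kar99}.

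\section{Conclusions}

We gave a short proof that restarts speed up drunk backtracking CDCL solvers
exponentially. On Ladder formulas, revising an early decision takes exponential
time without restarts, and a single step with them. Like the original proof, ours
uses the fact that a conflict undoes only one decision. It does not extend as it
stands to backjumping, where a conflict deep in the trail can undo the first
decisions.

\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem:tseitin}}

A graph on a vertex set $V$ is an \emph{$h$-expander} if at least $h|S|$ edges
leave every $S\subseteq V$ with $|S|\le|V|/2$. We use the following claim twice.

\begin{clm}\label{clm:sample}
Keep each edge of an $h$-expander on at most $n$ vertices independently with
probability $p$, where $ph\ge8k$. With probability $1-o(1)$ the result is a
$(ph/2)$-expander.
\end{clm}

\begin{proof}
By Chernoff's bound, a set of size $s\le|V|/2$ keeps fewer than $phs/2$ outgoing
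edges with probability at most $e^{-phs/8}\le e^{-ks}$. There are at most
$n^s=2^{ks}$ such sets, and $\sum_{s\ge1}(2/e)^{ks}=o(1)$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:tseitin}]
{\bf The graph.}
Let $N=\lfloor n/(100k)\rfloor$. The complete graph on $N$ vertices is an
$(N/2)$-expander. Keep each of its edges with probability $68k/N$. By
Claim~\ref{clm:sample} and Chernoff's bound, with probability $1-o(1)$ the result
is a $17k$-expander with all degrees below $136k$. Fix such a graph. It has at
most $68kN<n-1$ edges. Place its vertices on a circle, and add missing edges
between vertices at most $101k$ positions apart until there are exactly $n-1$
edges. This is possible because there are $101kN\ge n$ such pairs. The resulting
graph $G$ is still a $17k$-expander, and its degrees lie between $17k$ and
$338k$.

\medskip\noindent{\bf Removing wide clauses.}
Call a clause \emph{wide} if it contains at least $kN$ variables. Suppose that
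$\Tseitin(G,f)[\rho]$ has a refutation with fewer than $\frac12(4/3)^{kN}$ lines.
Since $kN=\Omega(n)$, it suffices to derive a contradiction.

As $\rho$ fixes fewer than $k$ edges, the other edges form a $16k$-expander.
Independently, leave each of them unassigned with probability $1/2$, and
otherwise give it a random value. Let $H$ be the graph of unassigned edges. By
Claim~\ref{clm:sample}, $H$ is a $4k$-expander with probability at least $1/2$. A
wide clause escapes being satisfied with probability at most $(3/4)^{kN}$, so
with probability more than $1/2$ all wide lines are satisfied. Fix an outcome in
which both events occur. We obtain a refutation, with no wide clause, of a
Tseitin formula on the $4k$-expander $H$.

\medskip\noindent{\bf Finding a wide clause.}
For each line $C$ of this refutation, let $S(C)$ be a smallest set of vertices
whose constraints imply $C$. Every edge $uv$ of $H$ with $u\in S(C)$ and
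$v\notin S(C)$ occurs in $C$. Indeed, by minimality some assignment falsifies $C$
and satisfies the constraints of $S(C)\setminus\{u\}$. It must violate the
constraint of $u$. Flipping $x_{uv}$ then satisfies all constraints of $S(C)$,
and so changes the value of $C$.

For the empty clause, $S(C)$ is thus a nonempty set that no edge leaves. As $H$
is connected, it consists of all $N$ vertices. Clauses of the formula have
$|S(C)|\le1$, and if $C$ follows from $A$ and $B$ then
$|S(C)|\le|S(A)|+|S(B)|$. Hence the first line with $|S(C)|>N/3$ has
$|S(C)|\le2N/3$. Both $S(C)$ and its complement then have at least $N/3$
vertices, so at least $4kN/3$ edges run between them. All of these edges occur in
$C$, which is therefore wide. This is a contradiction. \qed
\end{proof}

\end{document}
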